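\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\g}{\mathfrak g}
\newcommand{\bo}{\mathfrak b}
\newcommand{\bn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\Tb}{\mathfrak T}
\newcommand{\Rb}{\overline R}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sY}{\mathsf Y}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}

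\begin{document}

\title[A short proof of the Bethe ansatz equations]
{A short proof of the Bethe ansatz equations for quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Jimbo, Miwa and Mukhin showed that the Baxter operators $Q_i$ and $\cT_i$ of an untwisted quantum affine algebra are polynomials in the spectral parameter. They deduced the Bethe ansatz equations for every tensor product of irreducible finite-dimensional modules. We give a simpler proof of this theorem in the same generality. The two auxiliary modules are described directly from the Drinfeld relations, and the degree of $Q_i$ is read off from finite-dimensional $R$ matrices at infinity. The proof uses no grading on the auxiliary modules, no Drinfeld coproduct and no shuffle algebra.
\end{abstract}
\maketitle

\section{Introduction}

A quantum affine algebra $U_q\g$ and a finite-dimensional module $W$ define an integrable model of XXZ type. Its Hamiltonians are the transfer matrices: traces of the universal $R$ matrix over auxiliary modules of the Borel subalgebra $U_q\bo$. They depend on a spectral parameter $u$ and on twist parameters $p=(p_i)_{i\in I}$.

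For $\widehat{\mathfrak{sl}}_2$ the spectrum is governed by Baxter's $TQ$ relation \cite{Ba}, and the operator $Q$ is itself a transfer matrix \cite{BLZ}. For general $\g$, Frenkel and Hernandez \cite{FH} expressed the spectrum through polynomial operators $Q_i$, as predicted in \cite{FR}. The equations for their zeroes were established by Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}. There $Q_i$ and a second operator $\cT_i$ are normalized transfer matrices of modules $M_i$ and $N_i$, and on each weight space of $W$
\begin{equation}\label{intro}
\cT_i(u)Q_i(u)=a_i(u)\prod_{j:\,C_{ij}\ne0}Q_j(q_{ij}^{-1}u)
+t_i\,d_i(u)\prod_{j:\,C_{ij}\ne0}Q_j(q_{ij}u).
\end{equation}
Here $a_i,d_i$ are explicit polynomials and $t_i$ is a constant multiple of $p_i$. The main result of \cite{FJMM} is that $Q_i$ and $\cT_i$ are polynomials in $u$. Hence the right side of \eqref{intro} vanishes at the zeroes of $Q_i$, and these conditions are the Bethe ansatz equations. We reprove this result as Theorem \ref{main}.

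\medskip

Since $M_i$ and $N_i$ are in general infinite-dimensional, the transfer matrices are power series in $p$. One must find the $\ell$-weights of the two modules, show that each coefficient in $p$ is polynomial in $u$, and bound the degrees uniformly. In \cite{FJMM} the first and third tasks take most of the work. They use the $q$-character of $M_i$ from \cite{FH}, convexity of root vectors, the twist between the standard and Drinfeld coproducts, and a description of the submodules of certain tensor products. These lead to a model of $N_i$ and to a grading on $M_i$, with which the growth of matrix elements is estimated.

Our proof replaces these steps by two short arguments.
\begin{enumerate}
\item The dual of $N_i$ has a two-step filtration on whose factors the generators $x^+_{j,m}$ act by zero for large $m$. This is checked in depth two and propagated by the quadratic relation. It gives all that is needed about $N_i$. For $M_i$ there is only one step.
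\item The transfer matrices of the fundamental modules are regular at $u=\infty$. By induction on the order in $p$, so are the ratios $Q_i(q_i^{-1}u)/Q_i(q_iu)$, and their values at infinity determine the degree of $Q_i$.
\end{enumerate}
I have not found these two arguments in the literature. The overall plan and the modules $N_i$ come from \cite{FJMM}. So do the ideas behind two inductions: Lemma \ref{vanish} adapts an argument from Section 5.1 there, and Lemma \ref{corner} is the induction of Section 7.3 there with the growth estimates removed. The substitution rule of Proposition \ref{subst} is the generalized Baxter relation of \cite{FH}. All three are proved below.

\medskip

The relation in the Grothendieck ring behind \eqref{intro} also appears in the work of Hernandez and Leclerc \cite{HL}. The $Q\widetilde Q$ system of \cite{FH2} gives the Bethe equations under a genericity assumption. Later papers extend the ingredients of \cite{FJMM} with heavier tools. Negu\c t \cite{N} obtains gradings and $q$-characters from shuffle algebras. Hernandez and Negu\c t \cite{HN} relate these $q$-characters to shifted algebras, and our passage to large modes in Proposition \ref{N} is an elementary instance of that relation. Zhang \cite{Z} proves polynomiality of $R$ matrices for all simple Borel modules by means of Theta series, whose own polynomiality he derives from \cite{FH,FJMM}.

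The only results imported into the proof of Theorem \ref{main} are the standard facts stated in Sections \ref{prelim} and \ref{reps}. Section \ref{finite} treats $M_i$ and $N_i$, and Section \ref{bethe} proves the theorem. The classification of finite type modules, a separate result of \cite{FJMM}, is neither used nor reproved.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Let $\g$ be an untwisted affine Lie algebra. The underlying simple Lie algebra has Cartan matrix $(C_{ij})_{i,j\in I}$, simple roots $\alpha_i$, fundamental weights $\omega_i$ and positive root cone $Q^+$. We write $j\sim i$ if $C_{ij}<0$, and $\gamma>0$ if $\gamma\in Q^+\setminus\{0\}$. The numbers $(\alpha_i,\alpha_i)/2$ are normalized to be coprime positive integers. Fix $q=e^\hbar$, not a root of unity, and put
\[
q_i=q^{(\alpha_i,\alpha_i)/2},\qquad
q_{ij}=q^{(\alpha_i,\alpha_j)}=q_j^{C_{ji}},\qquad
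B_{ij}(r)=\frac{q_{ij}^r-q_{ij}^{-r}}{r}.
\]
The symmetric matrix $B(r)$ is invertible for every integer $r\neq0$.

\subsection{Quantum loop algebra}
The algebra $U=U_q\g$ has Drinfeld generators $x^\pm_{i,m}$, $H_{i,r}$, $k_i^{\pm1}$, with $i\in I$, $m\in\Z$, $r\in\Z\setminus\{0\}$. Our $H_{i,r}$ is $(q_i-q_i^{-1})h_{i,r}$ in the usual notation, so that
\[
\phi_i^\pm(z)=\sum_m\phi^\pm_{i,m}z^m
=k_i^{\pm1}\exp\Bigl(\pm\sum_{r>0}H_{i,\pm r}z^{\pm r}\Bigr).
\]
The $k_i$ and $H_{i,r}$ generate a commutative subalgebra $U^0$. We have $k_ix^\pm_{j,m}k_i^{-1}=q_{ij}^{\pm1}x^\pm_{j,m}$ and
\begin{gather}
[H_{i,r},x^\pm_{j,m}]=\pm B_{ij}(r)\,x^\pm_{j,m+r},\label{Hx}\\
[x^+_{i,m},x^-_{j,l}]=\delta_{ij}\frac{\phi^+_{i,m+l}-\phi^-_{i,m+l}}{q_i-q_i^{-1}},\label{pm}\\
q_{ij}x^+_{i,m}x^+_{j,n+1}-x^+_{i,m+1}x^+_{j,n}
=x^+_{j,n+1}x^+_{i,m}-q_{ij}x^+_{j,n}x^+_{i,m+1}.\label{quad}
\end{gather}
Let $U^\pm$ be generated by the $x^\pm_{i,m}$, and let $U_\gamma$ be the component of $U$ of weight $\gamma$. Let $\tau_u$ fix $k_i$ and multiply $x^\pm_{i,m}$ by $u^m$ and $H_{i,r}$ by $u^r$.

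\subsection{Borel algebra and coproduct}
On Chevalley generators, $\Delta(e_i)=e_i\otimes1+k_i\otimes e_i$ and $\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i$. For $i\in I$ we have $e_i=x^+_{i,0}$ and $f_i=x^-_{i,0}$. The Hopf subalgebra $U_q\bo$ is generated by $e_0$ and the $e_i,k_i^{\pm1}$, $i\in I$. It contains $x^-_{i,m}$ for $m\ge1$, and $\tau_u(U_q\bo)\subset U_q\bo[u]$. By \cite{Be} (see \cite[Section 2]{FH}) there are triangular decompositions
\[
U\simeq U^-\otimes U^0\otimes U^+,\qquad
U_q\bo\simeq U^-_\bo\otimes U^0_\bo\otimes U^+_\bo,
\]
where the factors in the second are the intersections of those in the first with $U_q\bo$. The algebra $U^+_\bo$ is generated by the $x^+_{i,m}$ with $m\ge0$, and $U^0_\bo$ by the $k_i^{\pm1}$ and the $H_{i,r}$ with $r>0$.

By \cite{Da}, $\Delta(H_{i,1})\in H_{i,1}\otimes1+1\otimes H_{i,1}+\sum_{\gamma>0}U_{-\gamma}\otimes U_\gamma$. Commuting this repeatedly with $\Delta(e_i)$ and $\Delta(f_i)$, we get
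\begin{align}
\Delta(x^+_{i,m})&\in x^+_{i,m}\otimes1+\sum_{\gamma>0}U_{\alpha_i-\gamma}\otimes U_\gamma&&(m\ge0),\label{cop+}\\
\Delta(x^-_{i,m})&\in 1\otimes x^-_{i,m}+\sum_{\gamma>0}U_{-\gamma}\otimes U_{\gamma-\alpha_i}&&(m\ge1).\label{cop-}
\end{align}
In both formulas all terms lie in $U_q\bo\otimes U_q\bo$.

\subsection{Universal $R$ matrix}
The first tensor component of the universal $R$ matrix $\cR$ lies in $U_q\bo$, and
\[
\cR\Delta(x)=\Delta^{op}(x)\cR,\qquad
(\Delta\otimes\id)\cR=\cR_{13}\cR_{23},\qquad
(\id\otimes\Delta)\cR=\cR_{13}\cR_{12}.
\]
The power series $\cR(u)=(\tau_u\otimes\id)\cR$ factorizes \cite{Da} as
\begin{equation}\label{R}
\cR(u)=\cR_+(u)\exp\Bigl(-\sum_{r>0,\,j\in I}u^rH_{j,r}\otimes G_{j,r}\Bigr)\cR_-(u)\,q^{-t_\infty}.
\end{equation}
Here the $G_{j,r}$ are defined by $\sum_jB_{ij}(r)G_{j,r}=H_{i,-r}$, and $t_\infty$ acts by $(\lambda,\nu)$ on a product of vectors of weights $\lambda$ and $\nu$. About $\cR_\pm$ we use only that $\cR_-(0)=1$ and that $\cR_\pm(u)-1$ is a sum of terms in $U_{\pm\gamma}\otimes U_{\mp\gamma}$ with $\gamma>0$.

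\section{Representations and $q$-characters}\label{reps}

\subsection{Category $\cO$}
Let $\cO$ be the category of $U_q\bo$ modules $V=\bigoplus_{\gamma\in Q^+}V_{-\gamma}$ such that $\dim V_{-\gamma}<\infty$ and $k_j$ acts on $V_{-\gamma}$ by $q^{-(\alpha_j,\gamma)}$. Every simple module in the category of Hernandez and Jimbo \cite{HJ} lies in $\cO$ after tensoring with a one-dimensional module. That operation multiplies a transfer matrix by a scalar independent of $u$ on each weight space, so nothing is lost.

For $b\in\C^\times$, let $X_{i,b}$ be the $I$-tuple with entry $1-bz$ in position $i$ and $1$ elsewhere. A \emph{monomial} is a Laurent monomial $\psi=(\psi_j(z))_{j\in I}$ in the $X_{i,b}$. We write $\psi_j(z)=\sum_s\psi_{j,s}z^s$, and we also view $\psi$ as the character of $U^0_\bo$ sending $\phi^+_j(z)$ to $\psi_j(z)$. Put
\[
Y_{i,b}=\frac{X_{i,bq_i^{-1}}}{X_{i,bq_i}},\qquad
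A_{i,b}=\prod_{j\in I}\frac{X_{j,bq_{ij}^{-1}}}{X_{j,bq_{ij}}},
\qquad\text{so that}\quad A_{i,b}^{-1}(H_{j,r})=-b^rB_{ij}(r).
\]

We recall the following from \cite{HJ}; see also \cite[Section 3]{FH}. For each monomial $\psi$ there is a simple module $L(\psi)\in\cO$ whose space of weight $0$ is a line $\C v_0$, on which $U^0_\bo$ acts by $\psi$. Every simple object is the tensor product of some $L(\psi)$ with a one-dimensional module. For $V\in\cO$, each $V_{-\gamma}$ is a direct sum of \emph{$\ell$-weight spaces} $V_{-\gamma,\psi}$. These are the joint generalized eigenspaces of the $k_j^{-1}\phi_j^+(z)$, and the eigenvalues $\psi$ are monomials. The $q$-character
\[
\chi_q(V)=\sum_{\gamma,\psi}\dim V_{-\gamma,\psi}\;e^{-\gamma}\psi
\ \in\ \cX=\Z[X_{i,b}^{\pm1}][[e^{-\alpha_j}]]
\]
is additive on exact sequences and multiplicative on tensor products.

\subsection{Finite-dimensional modules}
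All finite-dimensional $U$ modules are taken of type $1$. The module $L(Y_{j,b})$ is the restriction of a fundamental $U$ module, tensored with the one-dimensional module of weight $-\omega_j$. By \cite[Theorem 4.1]{FM},
\begin{equation}\label{FM}
\chi_q(L(Y_{j,b}))=Y_{j,b}\bigl(1+\text{a finite sum of nonempty products of factors }e^{-\alpha_k}A_{k,c}^{-1}\bigr).
\end{equation}

Let $V,W$ be irreducible finite-dimensional $U$ modules of highest weights $\lambda,\mu$. Let $\Rb_{V,W}(u)$ be the action of $\cR(u)$ on $V\otimes W$, divided by its eigenvalue on the product of the highest vectors. It is a rational function of $u$, and it satisfies the unitarity relation $\Rb_{V,W}(u)\Rb_{W,V}(u^{-1})_{21}=1$; see \cite[Section 9.5]{EFK}. By \eqref{R}, it is therefore regular at infinity, and
\begin{equation}\label{infty}
\Rb_{V,W}(\infty)=q^{t_\infty-(\lambda,\mu)}+\text{terms lowering the weight in }V.
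\end{equation}
This remains true if $W$ is a tensor product of irreducible modules, because $\Rb_{V,W}$ is then the product of the matrices for the factors.

\section{Finite type modules}\label{finite}

The auxiliary modules are
\[
M_i=L(X_{i,1}),\qquad N_i=L(\bn_i),\qquad
\bn_i=X_{i,1}^{-1}\prod_{j:\,C_{ij}\ne0}X_{j,q_{ij}^{-1}}.
\]
Up to one-dimensional factors they are $M^+_{i,1}$ and $N^+_{i,1}$ of \cite{FJMM}. We say that $V\in\cO$ has \emph{property} (S) if, on each $\ell$-weight space, the $H_{j,r}$ act by scalars for all sufficiently large $r$.

\subsection{A vanishing lemma}

\begin{lem}\label{vanish}
Let $Z$ be a right $U^0_\bo U^+_\bo$ module generated by an eigenvector $\xi$ of $U^0_\bo$, with $\xi H_{j,r}=\eta_{j,r}\xi$. Suppose that $\xi x^+_{j,m}=0$ for all $j$ and all large $m$. Then on each weight space of $Z$ the operators $H_{j,r}-\eta_{j,r}$ are nilpotent, and they vanish for large $r$.
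\end{lem}

\begin{proof}
Suppose a vector $\xi'$ is killed by all $x^+_{j,n}$ with $n\ge K$. For $n\ge K$, relation \eqref{quad} gives $q_{ij}\xi'x^+_{i,m}x^+_{j,n+1}=\xi'x^+_{i,m+1}x^+_{j,n}$. Applying this $K$ times, we find
\[
\xi'x^+_{i,m}x^+_{j,n}=q_{ij}^{-K}\xi'x^+_{i,m+K}x^+_{j,n-K}=0\qquad(m\ge0,\ n\ge2K).
\]
Thus, for a suitable $K\ge1$, the vector $\xi x^+_{j_1,m_1}\cdots x^+_{j_l,m_l}$ vanishes unless $m_t<2^{t-1}K$ for all $t$. In particular it vanishes if $\sum m_t\ge2^lK$. Each weight space is spanned by such vectors with a fixed $l$. By \eqref{Hx}, the operator $H_{j,r}-\eta_{j,r}$ sends one of them to a combination of others with $\sum m_t$ increased by $r$.
\end{proof}

We apply the lemma to the graded dual of $V=L(\psi)$, viewed as a right module. It is simple, so it equals $v_0^*U^+_\bo$, where $v_0^*$ is dual to $v_0$.

Extend $\psi$ to $U^0$ by $\psi(H_{j,-r})=0$ for $r>0$. Define a linear form on $U$ by $\br{yhx}=\varepsilon(y)\psi(h)\varepsilon(x)$ for $y\in U^-$, $h\in U^0$, $x\in U^+$, where $\varepsilon$ is the counit. Then $\br{x}=v_0^*(xv_0)$ for $x\in U_q\bo$. Each weight space of $V$ is spanned by finitely many vectors $yv_0$ with $y\in U^-_\bo\subset U^-$. Hence, to show that $v_0^*x=0$ when the modes in $x\in U^+_\bo$ are large, it is enough to show that $\br{xy}=0$ for each \emph{fixed} word $y$ in the $x^-_{k,l}$, $l\in\Z$, when those modes are large. In depth one, \eqref{pm} gives
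\begin{equation}\label{depth1}
\br{x^+_{j,m}x^-_{j,l}}=\frac{\psi_{j,m+l}}{q_j-q_j^{-1}}\qquad(m+l>0).
\end{equation}

\subsection{The $1$-finite and $2$-finite modules}
Let $\chi_i=\sum_\gamma\dim(M_i)_{-\gamma}\,e^{-\gamma}$.

\begin{prop}\label{M}
The module $M_i$ has property \textup{(S)}, and $\chi_q(M_i)=X_{i,1}\chi_i$.
\end{prop}

\begin{proof}
By \eqref{depth1}, $v_0^*x^+_{j,m}=0$ for large $m$. Apply Lemma \ref{vanish} to $M_i^*$.
\end{proof}

\begin{prop}\label{N}
The module $N_i$ has property \textup{(S)}, and
\[
\chi_q(N_i)=c_i\,\bn_i\,(1+e^{-\alpha_i}A_{i,1}^{-1})
\]
for some $c_i\in\Z[[e^{-\alpha_j}]]$ with constant term $1$.
\end{prop}

\begin{proof}
Put $\psi=\bn_i$ and $\psi'=\bn_iA_{i,1}^{-1}$. For $j\neq i$, both $\psi_j$ and $\psi'_j$ are polynomials of degree at most one. Also $\psi_i=(1-q_i^{-2}z)/(1-z)$ and $\psi'_i=(1-q_i^2z)/(1-z)$. Hence
\begin{equation}\label{coef}
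\psi_{j,s}=\delta_{ij}(1-q_i^{-2}),\qquad
\psi'_{j,s}=\delta_{ij}(1-q_i^{2})\qquad(s\ge2).
\end{equation}

\emph{Depth one.} By \eqref{depth1}, $\br{x^+_{j,m}x^-_{j,l}}=\delta_{ij}q_i^{-1}$ for large $m$. So for large $m$ we have $v_0^*x^+_{j,m}=0$ if $j\ne i$, while $\xi=v_0^*x^+_{i,m}$ does not depend on $m$. Moving $H_{j,r}$ to the left by \eqref{Hx} gives
\[
\xi H_{j,r}=(\psi(H_{j,r})-B_{ij}(r))\xi=\psi'(H_{j,r})\xi.
\]
The same calculation gives $\br{x^+_{i,n}\phi^+_{j,s}x^-_{i,l}}=q_i^{-1}q_{ij}^{-1}\psi'_{j,s}$ for $n+l>0$.

\emph{Depth two.} Fix $l,l'$ and $k,k'$ with $\alpha_k+\alpha_{k'}=\alpha_i+\alpha_j$. For large $m$ and $n$, moving $x^+_{j,m}$ to the right by \eqref{pm} gives
\[
\br{x^+_{i,n}x^+_{j,m}x^-_{k,l}x^-_{k',l'}}
=\frac{q_i^{-1}}{q_j-q_j^{-1}}
\Bigl(\delta_{jk}\,q_{ij}^{-1}\psi'_{j,m+l}+\delta_{jk'}\,\psi_{j,m+l'}\Bigr).
\]
By \eqref{coef}, both terms vanish if $j\ne i$, and they cancel if $j=i$. Thus $\xi x^+_{j,m}=0$ for all $j$ and all large $m$.

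\emph{All depths.} Lemma \ref{vanish} now applies both to $Z=\xi U^+_\bo$ and to $N_i^*/Z$. The $H_{j,r}$ have joint eigenvalue $\psi'$ on the first and $\psi\neq\psi'$ on the second, so the extension splits over $U^0_\bo$. Hence $N_i$ has property (S), and $N_i=N\oplus N'$, where $N$ and $N'$ are the sums of the $\ell$-weight spaces with monomials $\psi$ and $\psi'$.

\emph{Comparison of $N$ and $N'$.} Let $\Pi$ be the projection onto $N'$ along $N$. On each weight space, $H_{i,r}=\psi(H_{i,r})-B_{ii}(r)\Pi$ for large $r$. For such $r$ and all $m\ge1$, relation \eqref{Hx} becomes
\[
x^\pm_{i,m+r}=\mp[\Pi,x^\pm_{i,m}].
\]
So on each weight space $x^\pm_{i,m}$ is independent of $m$ for large $m$, and its stable value $E^\pm$ satisfies $[\Pi,E^\pm]=\mp E^\pm$. In other words, $E^-$ maps $N$ to $N'$ and kills $N'$, while $E^+$ maps $N'$ to $N$ and kills $N$.

By \eqref{pm}, on each weight space $(q_i-q_i^{-1})[E^+,E^-]=\phi^+_{i,s}$ for large $s$. This operator is invertible by \eqref{coef}. Therefore $E^+E^-$ is invertible on $N$ and $E^-E^+$ is invertible on $N'$. So $E^-:N\to N'$ is a bijection lowering weights by $\alpha_i$. Take $c_i$ to be the character of $N$.
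\end{proof}

\section{Bethe Ansatz}\label{bethe}

Let $W$ be a tensor product of irreducible finite-dimensional $U$ modules. Let $w_0$ be the product of the highest vectors and $\mu$ its weight. The eigenvalue of $\phi_i^\pm(z)$ on $w_0$ is the expansion of $\prod_b\bigl((q_i-bz)/(1-q_ibz)\bigr)^{m_{i,b}}$ for some integers $m_{i,b}\ge0$. Put
\[
a_i(u)=\prod_b(q_iu-b)^{m_{i,b}},\qquad d_i(u)=\prod_b(u-q_ib)^{m_{i,b}}.
\]

\subsection{Normalized $R$ matrix}
Let $g_{j,r}$ be the eigenvalue of $G_{j,r}$ on $w_0$. By \eqref{R}, the eigenvalue of $\cR(u)$ on $v_0\otimes w_0\in L(\psi)\otimes W$ is
\[
f_\psi(u)=\exp\Bigl(-\sum_{r>0,\,j}u^rg_{j,r}\,\psi(H_{j,r})\Bigr).
\]
It is multiplicative in $\psi$ and in $W$. The series $f_{A_{i,b}^{-1}}(u)$ is the eigenvalue on $w_0$ of $\exp\sum_{r>0}(bu)^rH_{i,-r}=k_i^{-1}\phi_i^-(1/(bu))^{-1}$. Hence
\begin{equation}\label{fA}
f_{A_{i,b}^{-1}}(u)=q^{-(\alpha_i,\mu)}\,\frac{d_i(bu)}{a_i(bu)}.
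\end{equation}

\begin{lem}\label{corner}
Let $V\in\cO$, let $W$ be irreducible, and let $L$ be the action of $\cR(u)$ on $V\otimes W$ multiplied by any scalar power series. For $w^*\in W^*$ and $w\in W$, write $L_{w^*,w}:V\to V[[u]]$ for its matrix element in $W$. Let $w_0^*$ be dual to $w_0$. If $L_{w_0^*,w_0}$ belongs to $\cP=\Hom(V,V[u])$, then so do all $L_{w^*,w}$.
\end{lem}

\begin{proof}
By \eqref{Hx}, the shift $x^\pm_{j,m}\mapsto x^\pm_{j,m+1}$ is an invertible linear operator on the finite-dimensional span of the $x^\pm_{j,m}|_W$, $m\in\Z$. Its inverse is a polynomial in it, so this span is already spanned by the modes with $m\ge1$. Consequently these modes generate $W$ from $w_0$, and the right module $W^*$ from $w_0^*$.

The space $\cP$ is a bimodule over $U_q\bo[u]$, and for $x\in U_q\bo$
\begin{equation}\label{int}
L\cdot(\tau_u\otimes\id)\Delta(x)=(\tau_u\otimes\id)\Delta^{op}(x)\cdot L.
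\end{equation}
Take $x=x^-_{j,m}$ with $m\ge1$, and evaluate \eqref{int} between $w_0^*$ and a weight vector $w$. Since $w_0^*U_{-\gamma}=0$ for $\gamma>0$, formula \eqref{cop-} gives
\[
L_{w_0^*,xw}=u^mx\,L_{w_0^*,w}-\sum L_{w_0^*,y'w}\,\tau_u(y),
\]
where $y\otimes y'$ runs over the terms with $\gamma>0$ in \eqref{cop-}. The vectors $w$ and $y'w$ have higher weight than $xw$. By descending induction on the weight, $L_{w_0^*,w}\in\cP$ for all $w$.

Next take $x=x^+_{j,m}$ with $m\ge1$, and let $w^*\in(W_\nu)^*$, so that $w^*x\in(W_{\nu-\alpha_j})^*$. By \eqref{int} and \eqref{cop+}, $L_{w^*x,w}$ lies in the bimodule generated by the elements $L_{w^*,w'}$ with $w'\in W$, and $L_{w^*y,w}$ with $y\in U_{\alpha_j-\gamma}$, $\gamma>0$. Here $w^*y\in(W_{\nu-\alpha_j+\gamma})^*$. A second descending induction, on the weight of the space dual to the first index, completes the proof.
\end{proof}

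\begin{prop}\label{nopoles}
The operators $f_{X_{i,1}}(u)^{-1}\cR(u)$ on $M_i\otimes W$ and $a_i(u)f_{\bn_i}(u)^{-1}\cR(u)$ on $N_i\otimes W$ send every vector to a polynomial in $u$.
\end{prop}

\begin{proof}
Since $(\id\otimes\Delta)\cR=\cR_{13}\cR_{12}$, and $f_\psi$ and $a_i$ are multiplicative in $W$, we may assume that $W$ is irreducible. The factors $\cR_\pm$ do not contribute to $\cR(u)_{w_0^*,w_0}$. On $V_{-\gamma,\psi}$ this matrix element therefore equals
\[
q^{(\gamma,\mu)}f_\psi(u)\exp\Bigl(-\sum_{r>0,\,j}u^rg_{j,r}\bigl(H_{j,r}-\psi(H_{j,r})\bigr)\Bigr).
\]
Under property (S) the exponent is a finite sum of commuting nilpotent terms, so the exponential is a polynomial. For $M_i$ the only monomial is $X_{i,1}$. For $N_i$ the monomials are $\bn_i$ and $\bn_iA_{i,1}^{-1}$, and $a_if_\psi/f_{\bn_i}$ is a polynomial for both by \eqref{fA}. Now apply Lemma \ref{corner}.
\end{proof}

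\subsection{Transfer matrices}
Fix a nonzero weight space $W_{\mu-\beta}$, where $\beta=\sum_j\beta_j\alpha_j$. Let the $p_j$ be indeterminates, write $p^\gamma=\prod_jp_j^{\gamma_j}$ for $\gamma=\sum_j\gamma_j\alpha_j$, and put
\[
s_j=q^{(\alpha_j,\mu-\beta)}p_j,\qquad t_j=q^{-(\alpha_j,\beta)}p_j.
\]
For $c\in\Z[[e^{-\alpha_j}]]$, let $c(s)$ be the result of substituting $s_j$ for $e^{-\alpha_j}$. The transfer matrix of $V\in\cO$ is
\[
\Tb_V(u)=\sum_{\gamma\in Q^+}p^\gamma\Tr_{V_{-\gamma}}\cR(u)\ \in\ \End(W_{\mu-\beta})[[u,p]].
\]
Put $T_\psi=\Tb_{L(\psi)}/f_\psi$ and
\[
Q_i(u)=T_{X_{i,1}}(u),\qquad \cT_i(u)=a_i(u)\,T_{\bn_i}(u).
\]
By Proposition \ref{nopoles}, \emph{each coefficient of $Q_i$ and of $\cT_i$ with respect to $p$ is a polynomial in $u$.} By \eqref{R}, $Q_i(0)$ is the invertible scalar $\chi_i(s)$. We set $\sQ_i(u)=Q_i(u)/\chi_i(s)$.

\begin{prop}\label{subst}
There is a continuous ring homomorphism $\Tb:\cX\to\End(W_{\mu-\beta})[[u,p]]$ with $\Tb(\chi_q(V))=\Tb_V$ for all $V\in\cO$. It is given by
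\begin{equation}\label{rule}
\Tb(e^{-\alpha_j})=s_j,\qquad \Tb(X_{j,b})=f_{X_{j,b}}(u)\,\sQ_j(bu).
\end{equation}
\end{prop}

\begin{proof}
We have $\chi_q(L(\psi))\equiv\psi$ modulo the $e^{-\alpha_j}$. So the $q$-characters of the simple objects form a topological basis of $\cX$, and we define $\Tb$ on this basis. Up to any given order in the $e^{-\alpha_j}$ or in $p$, only finitely many composition factors of $V$ contribute. Hence $\Tb(\chi_q(V))=\Tb_V$ by additivity of the trace. The map is multiplicative because $\chi_q$ is and $(\Delta\otimes\id)\cR=\cR_{13}\cR_{23}$.

The one-dimensional module of weight $-\alpha_j$ has transfer matrix $s_j$. The module $L(X_{j,b})$ is the pullback of $M_j$ by $\tau_b$. It has $q$-character $X_{j,b}\chi_j$ by Proposition \ref{M}, and transfer matrix $f_{X_{j,b}}(u)Q_j(bu)$. This gives \eqref{rule}.
\end{proof}

Since $\cX$ is commutative and $b$ is arbitrary, the coefficients in $u$ of all the $Q_j$ commute. From \eqref{fA} and \eqref{rule} we obtain
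\begin{equation}\label{TA}
\Tb(e^{-\alpha_i}A_{i,b}^{-1})
=t_i\,\frac{d_i(bu)}{a_i(bu)}\prod_{j:\,C_{ij}\neq0}\frac{\sQ_j(q_{ij}bu)}{\sQ_j(q_{ij}^{-1}bu)}.
\end{equation}

\subsection{The degree of $Q_i$}

\begin{prop}\label{degree}
The series $\sQ_i(u)$ is a polynomial in $u$ of degree $\beta_i$, and its leading coefficient is invertible in $\End(W_{\mu-\beta})[[p]]$.
\end{prop}

\begin{proof}
Let $\cA$ be the ring of rational functions of $u$ with values in $\End(W_{\mu-\beta})$ that are regular at $0$ and at $\infty$. It contains $d_k(cu)/a_k(cu)$ for $c\in\C^\times$. Put $\sY_j(u)=\sQ_j(q_j^{-1}u)/\sQ_j(q_ju)$. We first show that $\sY_j\in\cA[[p]]$.

By \eqref{infty}, $T_{Y_{j,1}}\in\cA[[p]]$. Its value at $p=0$ is the block of the normalized $R$ matrix on $v_0\otimes W_{\mu-\beta}$. This block is $1$ at $u=0$. At $u=\infty$ it is $q_j^{-2\beta_j}$: formula \eqref{infty} contributes $q^{-(\omega_j,\beta)}$, and the one-dimensional factor of weight $-\omega_j$ contributes the same. In particular the block is a unit of $\cA$.

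Since $q_{kl}=q_l^{C_{lk}}$, each ratio of $\sQ$'s in \eqref{TA} is a telescoping product of series $\sY_l(cu)^{\pm1}$. Applying $\Tb$ to \eqref{FM} and dividing by $f_{Y_{j,1}}$ therefore gives
\begin{equation}\label{rec}
\sY_j(u)=T_{Y_{j,1}}(u)-\sum_{k\in I}p_kF_{jk},
\end{equation}
where $F_{jk}$ is a polynomial in $p$, in finitely many $\sY_l(cu)^{\pm1}$, and in scalar elements of $\cA$. At $p=0$ this shows that $\sY_j$ is the unit of $\cA$ described above. Suppose the coefficients of all $\sY_l$ of order less than $n$ in $p$ lie in $\cA$, where $n\ge1$. Then the same holds for the $\sY_l(cu)^{\pm1}$, and \eqref{rec} gives the claim in order $n$. Thus $\sY_j\in\cA[[p]]$.

Write $\sQ_i=\sum_\gamma p^\gamma\sQ_{i,\gamma}(u)$, where the $\sQ_{i,\gamma}$ are polynomials, and consider the identity
\begin{equation}\label{diff}
\sQ_i(q_i^{-1}u)=\sY_i(u)\,\sQ_i(q_iu).
\end{equation}
Suppose some $\sQ_{i,\gamma}$ has degree $D>\beta_i$. Choose such a $\gamma$ minimal, and let $\Lambda\ne0$ be the leading coefficient. Take the coefficient of $p^\gamma$ in \eqref{diff}, divide by $u^D$ and let $u\to\infty$. We get $q_i^{-D}\Lambda=q_i^{-2\beta_i}q_i^{D}\Lambda$, which is impossible because $q$ is not a root of unity. So $\deg\sQ_i\le\beta_i$.

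Finally, put $p=0$ in \eqref{diff}, take determinants, and let $u\to\infty$. The nonzero polynomial $\det\sQ_{i,0}$ must have degree $\beta_i\dim W_{\mu-\beta}$. Hence the coefficient of $u^{\beta_i}$ in $\sQ_{i,0}$ is invertible.
\end{proof}

\subsection{The Bethe ansatz equations}
Let $\K$ be an algebraic closure of the fraction field of $\C[[p]]$. Put $\kappa_i=c_i(s)^{-1}\prod_{j\sim i}\chi_j(s)$, an invertible scalar independent of $u$.

\begin{thm}\label{main}
Let $\g$ be of any untwisted affine type, and let $W$ be any tensor product of irreducible finite-dimensional $U_q\g$ modules. On every nonzero weight space $W_{\mu-\beta}$ the following hold for all $i\in I$.
\begin{enumerate}
\item[(i)] The operators $Q_i(u)$ and $\cT_i(u)$ are polynomials in $u$, and $\deg Q_i=\beta_i$.
\item[(ii)] They satisfy
\begin{equation}\label{TQ}
\kappa_i\cT_i(u)Q_i(u)=a_i(u)\prod_{j:\,C_{ij}\ne0}Q_j(q_{ij}^{-1}u)
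+t_id_i(u)\prod_{j:\,C_{ij}\ne0}Q_j(q_{ij}u).
\end{equation}
\item[(iii)] On a common eigenvector $w\in\K\otimes W_{\mu-\beta}$ of the $Q_j(u)$, the eigenvalues have the form $\chi_j(s)\prod_{l=1}^{\beta_j}(1-u/\zeta_{j,l})$ with $\zeta_{j,l}\in\K^\times$. Every $\zeta=\zeta_{i,\nu}$ satisfies the Bethe ansatz equation
\begin{equation}\label{BAE}
t_i\,\frac{d_i(\zeta)}{a_i(\zeta)}
\prod_{j:\,C_{ij}\neq0}\ \prod_{l=1}^{\beta_j}
\frac{1-q_{ij}\zeta/\zeta_{j,l}}{1-q_{ij}^{-1}\zeta/\zeta_{j,l}}=-1,
\end{equation}
understood with denominators cleared.
\item[(iv)] For every $V\in\cO$, the eigenvalue of $\Tb_V(u)$ on $w$ is obtained from $\chi_q(V)$ by the substitution $e^{-\alpha_j}\mapsto s_j$, $X_{j,b}\mapsto f_{X_{j,b}}(u)\prod_l(1-bu/\zeta_{j,l})$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply $\Tb$ to the $q$-character in Proposition \ref{N}. By \eqref{rule} and \eqref{TA},
\[
\cT_i(u)\,\sQ_i(u)=c_i(s)\Bigl(a_i(u)\prod_{j:\,C_{ij}\ne0}\sQ_j(q_{ij}^{-1}u)
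+t_id_i(u)\prod_{j:\,C_{ij}\ne0}\sQ_j(q_{ij}u)\Bigr).
\]
This is (ii).

The claims about $Q_i$ in (i) are Proposition \ref{degree}. So the right side of the last display is a polynomial in $u$, say of degree at most $D$. Write $\cT_i=\sum_\gamma p^\gamma\cT_{i,\gamma}$, where the $\cT_{i,\gamma}$ are polynomials, and suppose $\deg\cT_{i,\gamma'}\le D-\beta_i$ for all $\gamma'<\gamma$. Comparing coefficients of $p^\gamma$ gives $\deg(\cT_{i,\gamma}\sQ_{i,0})\le D$. As $\sQ_{i,0}$ has degree $\beta_i$ and an invertible leading coefficient, $\deg\cT_{i,\gamma}\le D-\beta_i$. By induction this holds for all $\gamma$, which proves (i).

The form of the eigenvalues in (iii) follows from Proposition \ref{degree} and $\sQ_j(0)=1$. By (i), we may put $u=\zeta_{i,\nu}$ in \eqref{TQ} and apply both sides to $w$. The left side vanishes, and this gives \eqref{BAE}. Part (iv) is Proposition \ref{subst}.
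\end{proof}

The formulas in \cite[Section 7.3]{FJMM} are printed with $p_i$ where we have $t_i=q^{-(\alpha_i,\beta)}p_i$. On a fixed weight space the two forms differ by a rescaling of the twist parameters.

\begin{rem}
The scalar $\kappa_i$ plays no part in the polynomiality or in \eqref{BAE}. It equals $1$, so that \eqref{TQ} is exactly \eqref{intro}. To see this we use one more published fact: tensor products of the modules $L(X_{j,b})$ are simple \cite[Theorem 4.11]{FH}.

Recall that $L(\psi\psi')$ is always a subquotient of $L(\psi)\otimes L(\psi')$. Thus $N_i$ is a subquotient of $L(Y_{i,q_i^{-1}})\otimes\bigotimes_{j\sim i}L(X_{j,q_{ij}^{-1}})$. A nonempty product of the $A_{k,c}^{-1}$ differs from $1$, as one sees at $z=\infty$. Comparing coefficients of $\bn_i$ by means of \eqref{FM}, we get $c_i\le\prod_{j\sim i}\chi_j$ termwise. On the other hand, $L(\bn_iX_{i,1})=\bigotimes_{j:\,C_{ij}\ne0}L(X_{j,q_{ij}^{-1}})$ is a subquotient of $N_i\otimes M_i$. Comparing coefficients of $\bn_iX_{i,1}$ gives $\chi_i\prod_{j\sim i}\chi_j\le\chi_ic_i$. Since $\chi_i$ has nonnegative coefficients and constant term $1$, the two inequalities force $c_i=\prod_{j\sim i}\chi_j$.
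\end{rem}

\end{document}
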